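# The Riemann hypothesis for extremal weight enumerators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Duursma's conjecture that every extremal self-dual weight enumerator of Type I, II, III or IV satisfies the Riemann hypothesis, and we show that all the zeros are simple. The proof also covers the enumerators that change sign under the MacWilliams transform, which settles a conjecture of Chinen. In the rank metric, we find a sharp threshold for the Riemann hypothesis for random self-dual codes.

## 1. Introduction

Blanco-Chacón, Byrne, Duursma and Sheekey [BBDS, §7] end their paper by asking when the zeros of the zeta function of a code lie on the critical line. Their guides are two sources of examples in the Hamming metric: extremal weight enumerators and codes that look random. We settle the extremal case completely, and we treat the random case in the rank metric.

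### 1.1 Extremal enumerators

Let $W=x^n+\sum_{i=d}^n w_ix^{n-i}y^i$ with $w_d\ne0$ and $d\ge2$. Its *zeta polynomial* [D1, D2] is the unique $P$ of degree at most $n-d$ such that

$$[T^{n-d}]\ \frac{P(T)}{(1-T)(1-qT)}\,\bigl(xT+y(1-T)\bigr)^n=\frac{W-x^n}{q-1}.\tag{1}$$

Let $\sigma$ be the MacWilliams substitution $(x,y)\mapsto q^{-1/2}(x+(q-1)y,\ x-y)$. If $W^\sigma=\varepsilon W$ with $\varepsilon=\pm1$, then $P(0)\neq0$, the degree of $P$ is $2\gamma=n+2-2d$, and

$$P(T)=\varepsilon\, q^{\gamma}T^{2\gamma}P\bigl(1/(qT)\bigr)\tag{2}$$

(see [D2] and [C2, §1]). The *Riemann hypothesis* (RH) for $W$ says that all zeros of $P$ lie on $|T|=q^{-1/2}$.

The four classical types have the following data.

| Type | $(q,c)$ | $f$ | $g$ | $h$ |
|---|---|---|---|---|
| I | $(2,2)$ | $xy(x^2-y^2)$ | $x^2+y^2$ | $x^4-6x^2y^2+y^4$ |
| II | $(2,4)$ | $xy(x^4-y^4)$ | $x^8+14x^4y^4+y^8$ | $x^{12}-33x^8y^4-33x^4y^8+y^{12}$ |
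| III | $(3,3)$ | $y(x^3-y^3)$ | $x^4+8xy^3$ | $x^6-20x^3y^3-8y^6$ |
| IV | $(4,2)$ | $y(x^2-y^2)$ | $x^2+3y^2$ | $x^3-9xy^2$ |

Put $\mathcal R^\varepsilon=\{F\in\mathbb C[x,y^c]:F^\sigma=\varepsilon F\}$. Gleason's theorem [MS, Ch. 19] states that $\mathcal R^+=\mathbb C[g,f^c]$.

It follows that $\mathcal R^-=h\mathcal R^+$. Indeed, $h\in\mathcal R^-$, and $h^2$ equals $g^4-16f^2$, $g^3-108f^4$, $g^3-64f^3$ or $g^3-27f^2$ respectively. So $h^2$ is prime in $\mathcal R^+$. For $F\in\mathcal R^-$ it divides $(hF)^2=h^2F^2$ in $\mathcal R^+$, and hence divides $hF$.

Put $h_+=1$, $h_-=h$ and $\kappa=\deg f$. Each degree $n>0$ occurring in $\mathcal R^\varepsilon$ has a unique expression

$$n=\deg h_\varepsilon+c\kappa\mu+v\deg g,\qquad \mu\ge0,\quad 0\le v<c\kappa/\deg g .$$

Thus $v\le3$ for Type I, and $v\le2$ otherwise. The degree $n$ part of $\mathcal R^\varepsilon$ has the basis

$$h_\varepsilon\, f^{cj}\,g^{\,v+(\mu-j)c\kappa/\deg g}\qquad(0\le j\le\mu),\tag{3}$$

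whose $j$th member has order exactly $cj$ in $y$. It therefore contains a unique $W=x^n+O(y^{c(\mu+1)})$, called the *extremal enumerator*. For $\varepsilon=1$, this is the weight enumerator of any self-dual code of that type and length that meets the Mallows–Sloane bound.

### 1.2 Previous results

In 2001 Duursma posed the problem of proving that all extremal weight enumerators ($\varepsilon=1$) satisfy RH [D3, Open Problem 4.2]. To my knowledge, the state of the problem was as follows.

- Duursma [D4] proved RH for Type IV with $n\equiv0\pmod 6$, using ultraspherical polynomials.
- Okuda [O] deduced RH for Type IV with $n\equiv4\pmod6$.
- Types I, II and III were open (see [ES, Problem 4]), with no infinite family known.
- For $\varepsilon=-1$, Chinen conjectured RH for Types I and IV [C2, §3]. He asked the same question for Type II and checked it numerically up to degree 200 [C1]. He studied Type III in [C3].

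Chinen also showed that extremal polynomials in some other invariant rings fail RH [C4]. So extremality alone does not imply it.

### 1.3 New results

**Theorem A.** *For each of Types I, II, III and IV, each sign $\varepsilon$ and every degree $n$, all zeros of the zeta polynomial of the extremal enumerator are simple and lie on $|T|=q^{-1/2}$.*

For the second result, fix a prime power $q$. Let $n$ be even, put $Q=q^n$, and let $J$ be an invertible alternating $n\times n$ matrix over $\mathbb F_q$. Choose $C\le\mathbb F_q^{n\times n}$ uniformly among the codes that are self-dual for the form $\operatorname{Tr}(XJY^{\mathsf T})$. The ordinary trace dual of $C$ is $CJ$, so $C$ is formally self-dual. Let $P_C$ be its rank-metric zeta polynomial [BBDS], recalled in Section 5.

**Theorem B.** *Let $n\to\infty$ through even integers for which the fractional part of $n/\sqrt2$ tends to $\delta\in(0,1)$. With probability tending to 1, the code $C$ has minimum rank distance $n-\lfloor n/\sqrt2\rfloor$ and the following holds.*

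1. *If $\delta>1/\sqrt2$, all zeros of $P_C$ lie on $|T|=Q^{-1/2}$.*
2. *If $\delta<1/\sqrt2$, all but exactly two do. These two are real, with absolute values $Q^{-\delta/\sqrt2+o(1)}$ and $Q^{-1+\delta/\sqrt2+o(1)}$.*

By equidistribution, the probability of RH, averaged over even $n$, tends to $1-1/\sqrt2$. Both behaviours were observed experimentally for $6\times6$ codes in [BBDS, §7], where making such observations precise was left open.

Section 2 contains the main new argument. We interpret zeros on the circle as nodal lines of derivatives of $|\zeta|^{-2}$, and count them by Rolle's theorem along lines and hyperbola-like curves. Section 3 rederives Duursma's formula for the extremal zeta polynomials. Section 4 combines the two to prove Theorem A. Section 5 proves Theorem B and is independent of Sections 2–4.

## 2. A circle theorem for binary forms

For a binary form $U=\sum_{j=0}^Nu_jX^{N-j}Y^j$, put

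$$\widehat U(z)=\sum_{j=0}^N\binom Nj^{-1}u_jz^j .$$

Call $U$ *real* if $u_{N-j}=\overline{u_j}$ for all $j$. Fix two linearly independent real linear forms

$$\ell_i=\alpha_iX+\overline{\alpha_i}\,Y\qquad(i=1,2).$$

The real forms are exactly the forms in $\ell_1,\ell_2$ with real coefficients. Write $\partial_i=\partial/\partial\ell_i$.

Let $U\neq0$ be real, and let $(XY)^m$ be the largest power of $XY$ dividing it. Then $\widehat U$ has exactly $r(U):=N-2m$ nonzero roots, counted with multiplicity. Call $U$ **good** if these roots are simple and lie on $|z|=1$.

On $\mathbb C\setminus\{0\}$ define

$$\Phi_U(\zeta)=U(\partial_\zeta,\partial_{\bar\zeta})\,\frac1{\zeta\bar\zeta}=\frac{(-1)^NN!}{|\zeta|^2\,\zeta^N}\ \widehat U(\zeta/\bar\zeta).\tag{4}$$

The second equality follows by differentiating term by term.

Introduce real coordinates by $\zeta=\alpha_1\xi_1+\alpha_2\xi_2$. Then $\ell_i(\partial_\zeta,\partial_{\bar\zeta})=\partial/\partial\xi_i$. So for real $U$, the function $\Phi_U$ is real-valued and homogeneous of degree $-N-2$.

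Call a real line through $0$ *nodal* if $\Phi_U$ vanishes on it, and let $\nu(U)$ be the number of nodal lines. The map $\zeta\mapsto\zeta/\bar\zeta$ identifies lines through $0$ with points of the unit circle. By (4),

$$\nu(U)\le r(U),\quad\text{with equality if and only if $U$ is good.}\tag{5}$$

We have two rules:

$$\Phi_{\ell_iU}=\frac{\partial\Phi_U}{\partial\xi_i},\qquad\qquad \Phi_{\partial_iU}=-\xi_i\Phi_U\quad\text{if }XY\mid U.\tag{6}$$

The first is immediate. For the second, Leibniz's rule gives

$$U(\partial_\zeta,\partial_{\bar\zeta})\bigl(\xi_i|\zeta|^{-2}\bigr)=\xi_i\Phi_U+\Phi_{\partial_iU}.$$

The function $\xi_i|\zeta|^{-2}$ is a linear combination of $1/\zeta$ and $1/\bar\zeta$. It is killed by $\partial_\zeta\partial_{\bar\zeta}$, so the left side vanishes when $XY\mid U$.

**Lemma 1.** *Let $U\ne0$ be a real form of degree $N$.*

- (a) *If $U$ is good, then $\ell_1U$ and $\ell_2U$ are good.*
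- (b) *If $XY\mid U$ and $\partial_1U$ is good, then $U$ is good.*
- (c) *If $XY\mid U$, the form $U$ is good and $0<s<N$, then $(\ell_1\partial_1-s)U$ is good.*

Part (b) is in the spirit of Okuda's use of differential operators to pass between lengths [O].

*Proof.* (a) By symmetry it suffices to treat $\ell_1U$. The nodal lines other than $\xi_2=0$ correspond to the zeros of $t\mapsto\Phi_U(t,1)$. This function tends to $0$ as $t\to\pm\infty$. By Rolle's theorem, its derivative has at least one more distinct zero than it has. If the line $\xi_2=0$ is nodal for $\Phi_U$, it is also nodal for $\partial\Phi_U/\partial\xi_1$. Hence

$$\nu(\ell_1U)\ge\nu(U)+1=r(U)+1=r(\ell_1U),$$

and (5) applies.

(b) Neither $X$ nor $Y$ is proportional to $\ell_2$, so $\partial_1X$ and $\partial_1Y$ are nonzero. Thus $\partial_1$ lowers both $N$ and $m$ by exactly one, and $r(\partial_1U)=r(U)+1$. By (6), $\nu(U)\ge\nu(\partial_1U)-1=r(U)$.

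(c) Put $U'=(\ell_1\partial_1-s)U$. Euler's identity gives $NU'=(N-s)\ell_1\partial_1U-s\ell_2\partial_2U$. By (6),

$$-N\Phi_{U'}=(N-s)\frac{\partial(\xi_1\Phi_U)}{\partial\xi_1}-s\,\frac{\partial(\xi_2\Phi_U)}{\partial\xi_2}.\tag{7}$$

Consider the two curves $(\xi_1,\xi_2)=(\pm e^{(N-s)t},e^{-st})$, $t\in\mathbb R$. Their union meets each line through $0$, other than the two axes, exactly once. Along either curve, (7) says

$$\frac d{dt}\bigl(\xi_1\xi_2\Phi_U\bigr)=-N\xi_1\xi_2\Phi_{U'}.$$

Since $0<s<N$, we have $|\zeta|\to\infty$ at both ends of each curve. So $\xi_1\xi_2\Phi_U=O(|\zeta|^{-N})$ tends to $0$ there. It is not identically zero, so $U'\ne0$. By Rolle's theorem, $\Phi_{U'}$ has at least one more zero than $\Phi_U$ on each curve.

If an axis is nodal for $\Phi_U$, then $\Phi_U$ and both functions $\xi_i\,\partial\Phi_U/\partial\xi_i$ vanish on it. By (7) it is nodal for $\Phi_{U'}$. Hence $\nu(U')\ge r(U)+2$. Finally $(XY)^{m-1}\mid U'$, so $r(U')\le r(U)+2$, and (5) applies. ∎

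**Theorem 2.** *Put $A=\ell_1^k$ and $B=\ell_2^k$, and suppose that $XY\mid A+B$. Let $a,b,m\ge0$ be integers and let*

$$U=\ell_1^a\ell_2^b\,H(A,B),\qquad H=(A+B)^m\,G\prod_{j=1}^{D_0}(A-\lambda_jB),\qquad\lambda_j>0.$$

*Let $M$ be the degree of $H$ in $A,B$. Then $U$ is good in each of the following cases, where $\Lambda>1$.*

- (i) $G=1$.
- (ii) $G=A+\Lambda B$ *and* $kM<(\Lambda-1)b$.
- (iii) $G=(A+\Lambda B)(\Lambda A+B)$ *and* $kM<(\Lambda-1)\min(a,b)$.

*Proof.* **Step 1: pure powers.** The constant $1$ is good, and

$$\partial_1(A+B)^{j+1}=k(j+1)\,\ell_1^{k-1}(A+B)^j .$$

By Lemma 1(a), (b) and induction, every power of $A+B$ is good. By (a), so is

$$U_0=\ell_1^a\ell_2^b(A+B)^M,$$

which has degree $N=a+b+kM$.

**Step 2: obtaining $U$ from $U_0$.** Define the *symbol* of a form $H$ of degree $M$ in $A,B$ to be the polynomial $R$ of degree at most $M$ such that

$$H=\sum_{i=0}^M\binom MiR(i)A^iB^{M-i}.$$

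If $H_0$ has degree $M-1$ and symbol $R_0$, then $(\alpha A+\beta B)H_0$ has symbol

$$R(t)=\frac{\alpha\,tR_0(t-1)+\beta\,(M-t)R_0(t)}{M}.\tag{8}$$

The symbol of $(A+B)^m$ is $1$. So the symbol $R$ of our $H$ is a nonzero real polynomial of degree at most $D:=M-m$. Comparing monomials gives

$$U=R\Bigl(\frac{\ell_1\partial_1-a}{k}\Bigr)U_0 .$$

Suppose that $R$ has $D$ roots in the interval $(-a/k,\ M+b/k)$. Then, up to a nonzero real constant, $U$ is obtained from $U_0$ by applying $D$ operators $\ell_1\partial_1-s$ with $0<s<N$. After $j<D$ of them have been applied, the form is still divisible by $(A+B)^{M-j}$, and hence by $XY$. So Lemma 1(c) applies at every step, and $U$ is good.

**Step 3: the roots of $R$.** The polynomial $H(t,1)$ has $D_0$ positive roots, counted with multiplicity. By Descartes' rule of signs, the sequence $R(0),\dots,R(M)$ has at least $D_0$ sign changes. So in all three cases $R$ has at least $D_0$ distinct roots in $(0,M)$. This proves (i).

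For the other cases we use the following observation.

> If $H_0$ has degree $M-1$ and all roots of its symbol $R_0$ are real and less than $M-1$, then the symbol $R$ of $(A+\Lambda B)H_0$ has a root in $\bigl(M,\ M+\frac M{\Lambda-1}\bigr]$.

To see this, change the sign if necessary so that $R_0$ is positive and nondecreasing on $[M-1,\infty)$. By (8), $R(M)=R_0(M-1)>0$. At $t=M+M/(\Lambda-1)$ we have $\Lambda(M-t)=-t$, so

$$MR(t)=t\bigl(R_0(t-1)-R_0(t)\bigr)\le0 .$$

In case (ii), the form $H_0=H/(A+\Lambda B)$ is of the kind treated in (i), so all roots of its symbol lie in $(0,M-1)$. The observation supplies the one missing root of $R$. Thus $R$ has $D$ roots in $\bigl(0,\,M+\frac M{\Lambda-1}\bigr]$, whatever $a$ and $b$ are. The hypothesis on $b$ now gives (ii).

In case (iii), again put $H_0=H/(A+\Lambda B)$. Exchanging $A$ and $B$ turns $H_0$ into a multiple of a form of the kind in (ii), and replaces its symbol by $R_0(M-1-t)$. By the previous paragraph, all roots of $R_0$ are real and less than $M-1$. So $R$ has a root in $\bigl(M,\,M+\frac M{\Lambda-1}\bigr]$. By symmetry it has another in $\bigl[-\frac M{\Lambda-1},\,0\bigr)$. These are the two missing roots, and both lie in $(-a/k,\,M+b/k)$. ∎

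## 3. From enumerators to binary forms

This reduction is due to Duursma [D4, Theorems 12 and 19]; see [C1, C2, C3] for $\varepsilon=-1$. We give a uniform proof that includes the small lengths.

Put

$$X=x-y,\qquad Y=\sqrt q\,y,$$

so that $\sigma$ exchanges $X$ and $Y$. Write $\doteq$ for equality up to a nonzero complex constant.

**Proposition 3.** *Let $W$ be extremal. If $d=c$, then Theorem A holds for $W$. If $d>c$, then $\mu\ge1$, and $P(z/\sqrt q)$ divides $\widehat U(z)$, where*

$$U\doteq h_\varepsilon f^mg^v,\qquad m=c\mu-1 .$$

*Proof.* If $n<\kappa$, then $n=d=2$ and $P$ is constant. So assume $N:=n-\kappa\ge0$. Define $p$ and $E$ as follows.

| Type | I | II | III | IV |
|---|---|---|---|---|
| $p(s,t)$ | $st(t^2-s^2)$ | $st(t^4-s^4)$ | $t(t^3-8s^3)$ | $t(t^2-9s^2)$ |
| $E(T)$ | $1$ | $1-2T+2T^2$ | $1+3T^2$ | $1+2T$ |

In each case $\deg p=\kappa$, $\deg E=2c-\kappa$, and

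$$p(T,1-T)=T^{\kappa-c-1}(1-T)(1-qT)E(T).$$

Put $U=p(\partial_x,\partial_y)W$ and $m=d-c-1\ge-1$. The Laurent polynomial

$$S(T)=T^mE(T)P(T)=\sum_jS_jT^j$$

has lowest exponent $m$. Its highest exponent is $m+(2c-\kappa)+(n+2-2d)=N-m$. Apply $p(\partial_x,\partial_y)$ to (1). This operator kills $x^n$, so

$$U\doteq[T^N]\,S(T)\bigl(y+(x-y)T\bigr)^N=\sum_{j=0}^N\binom NjS_j\,q^{-j/2}X^{N-j}Y^j.\tag{9}$$

We claim that $fU\in\mathcal R^\varepsilon$. The exponents of $y$ in $f$, and those of $\partial_y$ in $p(\partial_x,\partial_y)$, are $1$ and $c+1$. Hence $fU\in\mathbb C[x,y^c]$. It remains to check that $f$ and $p(\partial_x,\partial_y)$ are symmetric in $X,Y$.

Each $f$ is a product of some of the following symmetric forms:

- $y(x-y)=XY/\sqrt q$;
- for $q=2$: $x(x+y)=X^2+\frac3{\sqrt2}XY+Y^2$ and $x^2+y^2=X^2+\sqrt2XY+Y^2$;
- for $q=3$: $x^2+xy+y^2=X^2+\sqrt3XY+Y^2$;
- for $q=4$: $x+y=X+Y$.

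Next, $\partial_x=\partial_X$ and $\partial_y=\sqrt q\,\partial_Y-\partial_X$. Each $p(\partial_x,\partial_y)$ has the symmetric factor

$$\partial_y\bigl(\partial_y-(q-1)\partial_x\bigr)\doteq(\sqrt q\,\partial_Y-\partial_X)(\sqrt q\,\partial_X-\partial_Y).$$

Up to constants, the four cofactors are

$$\partial_X\partial_Y,\qquad \partial_X\partial_Y(\partial_X^2-\sqrt2\,\partial_X\partial_Y+\partial_Y^2),\qquad \partial_X^2+\partial_Y^2,\qquad \partial_X+\partial_Y .$$

These are symmetric too. This proves the claim, so $fU$ is a linear combination of the forms (3).

Suppose $d=c$. Then $\mu=0$ and $m=-1$. Since $y\mid fU$, the basis (3) forces $U=0$. By (9),

$$E(T)P(T)=S_{-1}+S_{N+1}T^{N+2},$$

with both coefficients nonzero. So the zeros of $P$ are simple and have a common modulus. By (2), that modulus is $q^{-1/2}$.

Suppose $d>c$. Then $m\ge0$, so (9) gives $U\ne0$ and $\widehat U(z)\doteq S(z/\sqrt q)$. The form $fU$ is divisible by $y^{d-c}$, and $d-c\ge c\mu$. By (3), $fU\doteq h_\varepsilon f^{c\mu}g^v$ and $d-c=c\mu$. ∎

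## 4. Proof of Theorem A

Recall that $P(0)\ne0$. By Proposition 3, it suffices to show that $h_\varepsilon f^mg^v$ is a constant multiple of a good form whenever $m=c\mu-1$ with $\mu\ge1$.

Let $\omega=e^{2\pi i/3}$, and make the following choices.

| Type | $k$ | $\ell_1$ | $\ell_2$ |
|---|---|---|---|
| I, II | 4 | $e^{-\pi i/8}(x+iy)$ | $e^{\pi i/8}(x-iy)$ |
| III | 3 | $e^{-\pi i/4}(x+2\omega y)$ | $e^{\pi i/12}(x-\omega y)$ |
| IV | 3 | $e^{-\pi i/6}(x+i\sqrt3\,y)$ | $e^{\pi i/6}(x-i\sqrt3\,y)$ |

Since $x+ty=X+(1+t)q^{-1/2}Y$, each entry equals $\alpha X+\bar\alpha Y$, where $\alpha$ is its exponential prefactor. So $\ell_1,\ell_2$ are independent real forms. With $A=\ell_1^k$ and $B=\ell_2^k$, direct expansion gives the following, up to nonzero constants.

| Type | $f$ | $g$ | $h$ |
|---|---|---|---|
| I, IV | $A+B$ | $\ell_1\ell_2$ | $A-B$ |
| II | $\ell_1\ell_2(A+B)$ | $A^2-14AB+B^2$ | $(A-B)(A^2+34AB+B^2)$ |
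| III | $\ell_2(A+B)$ | $\ell_1(A-8B)$ | $A^2+20AB-8B^2$ |

The columns for $f$ and $g$ can be checked from these identities.

- **Types I and II.** We have $\ell_1\ell_2=x^2+y^2$ and $A+B=8xy(x^2-y^2)$. Also $x^8+14x^4y^4+y^8=AB-(A+B)^2/16$.
- **Type III.** With $u=\omega y$, we have $e^{3\pi i/4}A=(x+2u)^3$ and $e^{3\pi i/4}B=-(x-u)^3$. Hence $A+B\doteq u(x^2+xu+u^2)$ and $A-8B\doteq x(x^2-2xu+4u^2)$.
- **Type IV.** We have $\ell_1\ell_2=g$ and $A+B=6\sqrt3\,f$.

The column for $h$ then follows from the formulas for $h^2$ in Section 1.1. For Types II and III one uses

$$(A^2-14AB+B^2)^3+108AB(A+B)^4=(A-B)^2(A^2+34AB+B^2)^2,$$

$$A(A-8B)^3+64B(A+B)^3=(A^2+20AB-8B^2)^2 .$$

In every type $XY\mid f$, and $XY$ is coprime to $\ell_1\ell_2$. Hence $XY\mid A+B$, as Theorem 2 requires.

**All types with $\varepsilon=1$, and Types I and IV with $\varepsilon=-1$.** Apart from powers of $\ell_1$, $\ell_2$ and $A+B$, every factor of $h_\varepsilon f^mg^v$ has the form $A-\lambda B$ with

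$$\lambda\in\{1,\ 8,\ 7+4\sqrt3,\ 7-4\sqrt3\}.$$

These numbers are positive, so Theorem 2(i) applies. This already proves Duursma's conjecture.

**Type III with $\varepsilon=-1$.** Here $h\doteq(A-\lambda B)(A+\Lambda B)$, with $\lambda=6\sqrt3-10>0$ and $\Lambda=6\sqrt3+10>20$. We have $b=m\ge2$ and $M=m+v+2\le m+4$. So $3M<19m<(\Lambda-1)b$, and Theorem 2(ii) applies.

**Type II with $\varepsilon=-1$.** Here $h\doteq(A-B)(A+\Lambda B)(\Lambda A+B)$, with $\Lambda=17+12\sqrt2>33$. We have $a=b=m\ge3$ and $M=m+2v+3\le m+7$. So $4M<32m<(\Lambda-1)m$, and Theorem 2(iii) applies. ∎

## 5. Proof of Theorem B

The notation of this section is independent of Sections 2–4. Implied constants may depend on $q$. The symbols $O_P$ and $o_P$ denote bounds in probability.

Put $L=|C|=Q^{n/2}$ and $\rho=Q^{-1/2}$. The form $\langle X,Y\rangle=\operatorname{Tr}(XJY^{\mathsf T})$ is alternating and nondegenerate, and $C$ is a uniformly random Lagrangian subspace. A symplectic space of dimension $2k$ has $\prod_{i=1}^k(q^i+1)$ Lagrangians. So a fixed totally isotropic $t$-space lies in $C$ with probability

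$$\prod_{i=0}^{t-1}(Lq^{-i}+1)^{-1}.\tag{10}$$

The Gaussian binomials satisfy $\binom ni_q\asymp q^{i(n-i)}$. Let $V_0$ be a fixed $a$-dimensional subspace of $\mathbb F_q^n$, and $V$ a uniformly random $u$-dimensional one. A union bound over the $i$-dimensional subspaces of $V_0$ gives

$$\Pr\bigl(\dim(V\cap V_0)\ge i\bigr)\ll q^{-i(n-a-u+i)}.\tag{11}$$

### 5.1 A Fourier expansion

For $V\le\mathbb F_q^n$, let $R_V$ be the space of matrices with all rows in $V$. Then $R_V^\perp=R_{V^\circ}$, where $V^\circ$ is the $J$-orthogonal complement of $V$.

For $0\le u\le n$, let $\beta_u$ be the average of $|C\cap R_V|-1$ over all $V$ of dimension $u$. Put $\beta_u=0$ for $u<0$, and $\beta_u=Q^{u-n/2}-1$ for $u>n$. If $C$ has minimum distance $d$, the definition in [BBDS, §3] reads

$$\frac{(Q-1)\,T^dP_C(T)}{(1-T)(1-QT)}=\sum_u\beta_uT^u,\qquad \deg P_C\le n+2-2d .$$

Let $\Xi(z)$ be $T^{-n/2}$ times this rational function, evaluated at $T=\rho z$.

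For any subspace $R$, self-duality gives $|C\cap R^\perp|=L\,|C\cap R|/|R|$. Hence $\beta_{n/2+j}=Q^j-1+Q^j\beta_{n/2-j}$. The series $\sum_{j\ge1}(Q^j-1)T^j$ represents the rational function $(1-z/\rho)^{-1}-(1-\rho z)^{-1}$. On the annulus $\rho<|z|<1/\rho$, this function equals $-\sum_{j\in\mathbb Z}\rho^{|j|}z^j$. On that annulus we therefore have

$$\Xi(z)=\sum_{j\in\mathbb Z}\epsilon_{|j|}z^j,\qquad \epsilon_j=\rho^{-j}\beta_{n/2-j}-\rho^j.\tag{12}$$

**Lemma 4.** *For $0\le u\le n/2$, we have $\mathbb E\,\epsilon_{n/2-u}^2\ll q^{-u(n-u)}$.*

*Proof.* Let $R=R_V$ and $R'=R_{V'}$, with $\dim V=\dim V'=u$. Consider pairs of nonzero matrices in $R\times R'$.

- At most $q|R\cap R'|$ pairs are proportional. Each lies in $C$ with probability $1/(L+1)$.
- At most $(|R|-1)(|R'|-1)/q+|R|\,|R'\cap R^\perp|$ pairs are independent and orthogonal. By (10), each lies in $C$ with probability at most $q/(L+1)^2$.
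- No other pair lies in $C$.

Hence

$$\operatorname{Cov}\bigl(|C\cap R|,|C\cap R'|\bigr)\le qL^{-1}|R\cap R'|+qL^{-2}Q^u\,|R'\cap R^\perp| .$$

Averaging over $V,V'$ and using (11), we obtain

$$\operatorname{Var}\beta_u\ll L^{-1}\sum_{i=0}^u q^{i(2u-i)}+L^{-2}Q^u\sum_{i=0}^u q^{i(n-i)}\ll L^{-1}q^{u^2}+L^{-2}Q^uq^{u(n-u)}.$$

Also $\mathbb E\beta_u=(Q^u-1)/(L+1)=Q^u/L+O(1/L)$. Since $\epsilon_{n/2-u}^2=LQ^{-u}(\beta_u-Q^u/L)^2$, it follows that

$$\mathbb E\,\epsilon_{n/2-u}^2\ll q^{-u(n-u)}+L^{-1}q^{u(n-u)} .$$

The lemma follows because $L\ge q^{2u(n-u)}$. ∎

### 5.2 Words of minimum rank

Let $W_u$ be the number of words of rank $u$ in $C$. There are $\asymp q^{u(2n-u)}$ matrices of rank $u$, so $\mathbb EW_u\asymp q^{n^2/2-(n-u)^2}$ for $u\ge1$. Put $w=n-\lfloor n/\sqrt2\rfloor$. Then

$$\lambda:=\mathbb EW_w=Q^{\sqrt2\,\delta+o(1)}\to\infty,\qquad\sum_{0<u<w}\mathbb EW_u=Q^{-\sqrt2(1-\delta)+o(1)}\to0.\tag{13}$$

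**Lemma 5.** *The variable $(W_w-\lambda)/\sqrt{(q-1)\lambda}$ converges in distribution to a standard normal.*

*Proof.* Call a quantity *negligible* if it is $O(q^{-\eta n^2})$ for some $\eta>0$. By (13), a negligible quantity stays negligible when multiplied by a fixed power of $\lambda$.

Fix $t\ge2$. Let $X_1,\dots,X_t$ be independent uniform matrices of rank $w$, with row spaces $V_i$. Given $V_i$, the matrix $X_i$ is uniform on a subset of $R_{V_i}$ of density at least $1/4$. By (11), outside an event of negligible probability, both $V_1\cap V_2$ and $V_1^\circ\cap V_2$ have dimension at most $w/2$. We deduce two facts.

*(a) Uniformly in a fixed matrix $Y$, the probability that $X_1+X_2+Y$ has rank at most $w$ is negligible.*

Condition on $V_1,V_2$ as above. At the cost of a factor 16, take $X_1,X_2$ uniform in $R_{V_1},R_{V_2}$. Their sum is then uniform in $R_{V_1+V_2}$. After a change of basis, $X_1+X_2+Y$ has $b\ge3w/2$ independent uniform columns. These have rank at most $w$ with probability $O(q^{-(n-w)(b-w)})$.

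*(b) The $X_i$ are pairwise orthogonal with probability $q^{-\binom t2}$, up to a negligible error.*

Expand the indicator function in additive characters. The trivial term is $q^{-\binom t2}$. In any other term we may assume that $\langle X_1,X_2\rangle$ occurs with a nontrivial character $\psi$. Condition on $V_1,V_2$ as above and on $X_3,\dots,X_t$. The term is then bounded in modulus by

$$16\,\bigl|\mathbb E\,\phi_1(Y_1)\phi_2(Y_2)\psi(\langle Y_1,Y_2\rangle)\bigr|,$$

where the $Y_i$ are independent and uniform in $R_{V_i}$, and $|\phi_i|\le1$. The pairing between $R_{V_1}$ and $R_{V_2}$ has rank at least $nw/2$. By Cauchy–Schwarz, the displayed quantity is at most $16q^{-nw/4}$.

Now put $K=W_w/(q-1)$. The number of $t$-tuples of pairwise nonproportional words of rank $w$ in $C$ is $(q-1)^tK(K-1)\cdots(K-t+1)$. We compute its expectation.

The $X_i$ are linearly dependent with negligible probability. So by (b) and (10), linearly independent tuples contribute $\lambda^t$, up to a negligible error.

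A tuple spanning a space of dimension $r<t$ is determined by $r$ independent members and one of $O(1)$ patterns of linear relations. Some combination of these members, with at least two nonzero coefficients, has rank $w$. By (a) and (10), such tuples contribute $\lambda^r$ times a negligible quantity.

Thus each factorial moment of $K$ differs negligibly from that of a Poisson variable of mean $\lambda/(q-1)$. The same then holds for each standardized moment. Since $\lambda\to\infty$, the method of moments proves the lemma. ∎

### 5.3 Locating the zeros

Put $\gamma=n/2+1-w$, $s=q^{-w(n-w)/2}$ and $\epsilon=\epsilon_{\gamma-1}$. Then

$$\rho^{\gamma-1}\asymp s\sqrt\lambda,\qquad \rho^\gamma\asymp s\sqrt{\lambda/Q}.\tag{14}$$

For $w<u\le n/2$ we have $u(n-u)\ge w(n-w)+n-2w-1$, and $n-2w\sim(\sqrt2-1)n$. So Lemma 4 gives

$$\epsilon=O_P(s),\qquad\sum_{j=0}^{\gamma-2}|\epsilon_j|=o_P(s).\tag{15}$$

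By (13), $d\ge w$ with probability tending to 1. On that event $\epsilon_j=-\rho^j$ for all $j\ge\gamma$, and

$$\epsilon=\rho^{1-\gamma}\,W_w\Big/\binom nw_q-\rho^{\gamma-1}.\tag{16}$$

By Lemma 5, $W_w>0$ with probability tending to 1. So we may assume that $d=w$. Then $\deg P_C\le2\gamma$, and (12) becomes

$$\Xi(z)=\sum_{|j|<\gamma}\epsilon_{|j|}z^j-\frac{(\rho z)^\gamma}{1-\rho z}-\frac{(\rho/z)^\gamma}{1-\rho/z}.\tag{17}$$

This function is real on the unit circle and on the real axis, and $\Xi(z)=\Xi(1/z)$.

**The case $\delta>1/\sqrt2$.** Here $\lambda/Q\to\infty$, so $s=o(\rho^\gamma)$. By (15) and (17), uniformly in $\theta$,

$$\Xi(e^{i\theta})=-2\rho^\gamma\bigl(\cos\gamma\theta+o_P(1)\bigr).$$

With probability tending to 1, this changes sign $2\gamma$ times around the circle. That accounts for all zeros of $P_C$.

**The case $\delta<1/\sqrt2$.** Here $\rho^\gamma=o(s)$. By (14) and (16),

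$$\epsilon/s=a_n\,(W_w-\lambda)/\sqrt\lambda+b_n,$$

with $a_n,b_n$ deterministic and $a_n\asymp1$. The normal law has bounded density, so Lemma 5 gives $\limsup\Pr(|\epsilon|<\eta s)=O(\eta)$ for every $\eta>0$. Together with (15), this shows that $|\epsilon|/s$ is bounded above and below in probability. Hence, uniformly in $\theta$,

$$\Xi(e^{i\theta})=2\epsilon\bigl(\cos((\gamma-1)\theta)+o_P(1)\bigr).$$

This gives $2\gamma-2$ zeros on the circle.

Put $z_0=\epsilon/\rho^\gamma$. In probability, $|z_0|$ has order $\sqrt{Q/\lambda}\to\infty$, and $\rho|z_0|$ has order $\lambda^{-1/2}\to0$. For $z=\tau z_0$ with $\tau\in\{1/2,\,2\}$, equations (15) and (17) give

$$z^{1-\gamma}\,\Xi(z)=\epsilon\bigl(1-\tau+o_P(1)\bigr).$$

So with probability tending to 1, $\Xi$ has a real zero $z_1$ between $z_0/2$ and $2z_0$. Then $1/z_1$ is a zero as well. The two remaining zeros of $P_C$ are therefore $\rho z_1$ and $\rho/z_1$. By (13), their absolute values are $Q^{-\delta/\sqrt2+o(1)}$ and $Q^{-1+\delta/\sqrt2+o(1)}$. ∎
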